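\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\oG}{\overline G}
\newcommand{\oX}{\overline X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{Cohomology detects the Bowditch boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
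We identify the \v Cech cohomology of the Bowditch boundary of any countable relatively hyperbolic pair with the cohomology of the pair with group ring coefficients. This removes the finiteness hypothesis from a theorem of Manning and Wang and answers their question. We also prove a converse. For a minimal convergence action of a pair of finite rational cohomological dimension, the natural map between the two cohomologies is an isomorphism only if the pair is relatively hyperbolic and the space is its Bowditch boundary. The dimension hypothesis cannot be dropped, but it becomes unnecessary if one uses all coefficient modules.
\end{abstract}
\maketitle

\section{Introduction}

The boundary of a hyperbolic group $G$ can be studied through dynamics or through algebra. On the dynamical side, Bowditch \cite{Bow98} proved that a uniform convergence action on a perfect metrizable compactum is always the action of a hyperbolic group on its boundary. On the algebraic side, Bestvina and Mess \cite{BM} proved that $\check H^{k-1}(\partial G;A)\cong H^k(G;AG)$. (We use reduced \v Cech cohomology, with $\check H^{-1}(\emptyset;A)=A$. The group $G$ is always countable.)

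Both theorems have relative versions. Yaman \cite{Yam} characterized the Bowditch boundary $\partial(G,\cP)$ of a relatively hyperbolic pair by its dynamics. Kapovich \cite{Kap} computed its cohomology for geometrically finite Kleinian groups. Manning and Wang \cite[Theorem 1.1]{MW} did so whenever $G$ and all members of $\cP$ are of type $F_\infty$, and they asked whether this hypothesis is needed \cite[Question 1.2]{MW}. We show that it is not. The isomorphism is given by an explicit \emph{comparison map} $\kappa$, defined in Section \ref{ss:kappa}.

\begin{theorem}\label{thm:main}
Let $(G,\cP)$ be a relatively hyperbolic pair, not necessarily finitely generated. For every abelian group $A$ and every $k$, the comparison map
\[
\kappa\colon \check H^{k-1}(\partial(G,\cP);A)\longrightarrow H^k(G,\cP;AG)
\]
is an isomorphism of $G$--modules. If $A$ is a ring, it is an isomorphism of $AG$--modules.
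\end{theorem}

There is a version for other coefficients. Given a compact metrizable $G$--space $Z$ and an $AG$--module $M$, let $\HH^k(Z;M)$ be the cohomology in degree $k-1$ of the derived tensor product, over $AG$, of the reduced cochains of $Z$ with $M$ (see Section \ref{ss:kappa}). Thus $\HH^k(Z;AG)=\check H^{k-1}(Z;A)$.

\begin{theorem}\label{thm:modules}
Let $(G,\cP)$ be relatively hyperbolic, and let $A$ be a commutative ring in which the orders of the finite subgroups of $G$ are invertible. For every $AG$--module $M$ and every $k$, the comparison map
$\kappa_M\colon \HH^k(\partial(G,\cP);M)\to H^k(G,\cP;M)$
is an isomorphism. There is a spectral sequence
\[
\Tor_p^{AG}\bigl(\check H^{q-1}(\partial(G,\cP);A),M\bigr)\ \Longrightarrow\ H^{q-p}(G,\cP;M).
\]
\end{theorem}

The remaining hypothesis in Theorem \ref{thm:main} is relative hyperbolicity itself. The comparison maps are defined for any non-elementary minimal convergence action and any family of parabolic subgroups, so one can ask exactly when they are isomorphisms. The answer is a cohomological counterpart to the theorems of Bowditch and Yaman.

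\begin{theorem}\label{thm:converse}
Let $G$ act minimally as a convergence group on an infinite compact metrizable space $Z$. Let $\cP$ be a countable, possibly empty, family of parabolic subgroups. The following are equivalent.
\begin{enumerate}
\item The pair $(G,\cP)$ is relatively hyperbolic, and $Z$ is its Bowditch boundary.
\item $\cd_\Q(G,\cP)<\infty$, and $\kappa\colon\check H^{k-1}(Z;\Q)\to H^k(G,\cP;\Q G)$ is an isomorphism for all $k$.
\item $\kappa_M\colon\HH^k(Z;M)\to H^k(G,\cP;M)$ is an isomorphism for all $k$ and all $\Q G$--modules $M$.
\end{enumerate}
Each of \textup{(2)} and \textup{(3)} still implies \textup{(1)} if $\Q$ is replaced by any nonzero countable commutative ring.
\end{theorem}

We do not assume that $G$ is finitely generated, that $\cP$ is finite, or that its members are maximal or pairwise non-conjugate. For $\cP=\emptyset$ the theorem is a converse to the Bestvina--Mess isomorphism, and we have not found even this case in the literature.

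The dimension condition is automatic in the next two applications.

\begin{cor}\label{cor:qc}
Let $(G,\cP)$ be relatively hyperbolic with infinite peripheral subgroups, and let $H<G$ have infinite limit set $\Lambda$. Let $\cP_H$ represent the $H$--conjugacy classes of infinite subgroups $H\cap gPg^{-1}$ with $g\in G$, $P\in\cP$. Then $H$ is relatively quasiconvex if and only if
$\kappa\colon\check H^{k-1}(\Lambda;\Q)\to H^k(H,\cP_H;\Q H)$
is an isomorphism for all $k$.
\end{cor}

\begin{cor}\label{cor:quotient}
Let $(G,\cP)$ be relatively hyperbolic with infinite peripheral subgroups. Let $f$ be an equivariant continuous map from $\partial(G,\cP)$ onto an infinite Hausdorff $G$--space. If $f$ induces an isomorphism on rational \v Cech cohomology, then $f$ is a homeomorphism.
\end{cor}

For instance, a non-injective Cannon--Thurston map onto an infinite limit set never induces an isomorphism on cohomology.

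Condition (2) of Theorem \ref{thm:converse} is sharp in several respects. Neither injectivity nor surjectivity of $\kappa$ is enough, and no degree $k\ge1$ can be left out (Example \ref{ex:degrees}). The dimension condition cannot be removed, even when $\cP$ represents all the maximal parabolic subgroups (Proposition \ref{prop:example}). The theorem concerns the map $\kappa$; we make no claim about actions for which the two sides are only abstractly isomorphic.

Several earlier works are close to Theorem \ref{thm:main}. For $\cP=\emptyset$, the map $\kappa$ is a form of Roe's transgression from a corona to coarse cohomology \cite{Roe}. Fukaya and Oguni \cite{FO} studied the coarse cohomology of relatively hyperbolic groups by removing horoballs from the cusped space, under finiteness assumptions on $\cP$. Bartels \cite{Bar} extended the Bestvina--Mess ANR theorem to a relative Rips complex. For finitely generated pairs, the finite resolution in Lemma \ref{lem:finite} is known from work of Mart\'inez-Pedroza and Przytycki \cite{MPP} and of Patil \cite{Pat}.

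The characterizations of hyperbolicity and relative hyperbolicity in \cite{Min,MY,Fra} differ from Theorem \ref{thm:converse} in that they use bounded cohomology and involve no boundary. For general convergence groups, Yang \cite{Yan} gives dynamical criteria for geometric finiteness, and Ding and Zalloum \cite{DZ} construct actions on hyperbolic spaces. Our proof of the converse uses neither.

\subsection{Outline}
Section \ref{sec:prelim} fixes cochain models for the two sides, in which $\kappa$ is just pullback of cochains.

In Section \ref{sec:rips} we prove Theorems \ref{thm:main} and \ref{thm:modules}. Manning and Wang build their cusps from classifying spaces of the peripheral subgroups, which is where type $F_\infty$ enters. We use the Rips complexes of the horoballs instead. These are always contractible and have no compactly supported cohomology.

In Section \ref{sec:converse} we prove Theorem \ref{thm:converse}. The idea is to lift the identity map of a resolution through $\kappa$. The lift is a finite expression, and it produces an infinite $1$--chain running between any two points of $Z$. The way this chain approaches an endpoint shows that the endpoint is conical or bounded parabolic.

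Section \ref{sec:examples} contains the examples, and an appendix proves a lemma on direct sums.

\section{Preliminaries}\label{sec:prelim}

For a set $S$, let $C_*(S)$ be the ordered chain complex of the full simplex on $S$. A basis of $C_k(S)$ is given by the tuples in $S^{k+1}$. A \emph{quasi-isomorphism} is a chain map inducing isomorphisms on (co)homology. We write $AG=A\otimes\Z G$.

\subsection{Cochains vanishing near a closed set}
Let $(K,d)$ be a compact metric space, let $Z\subset K$ be closed, and let $S$ be a nonempty set with a map $\pi\colon S\to K$. A tuple in $S$ is \emph{$\eps$--small} if its image lies in an open ball of radius $\eps$ centered at a point of $Z$. Let $L^k(S)$ be the group of functions $S^{k+1}\to A$ which, for some $\eps>0$, vanish on all $\eps$--small tuples. With the usual coboundary $\delta$, these form a complex $L(S)$.

\begin{lemma}\label{lem:AS}
There are isomorphisms $H^k(L(K))\cong\check H^{k-1}(Z;A)$, natural for continuous maps of pairs $(K,Z)$. If the closure of $\pi(S)$ contains $Z$, then $\pi^*\colon L(K)\to L(S)$ is a quasi-isomorphism.
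\end{lemma}
\begin{proof}
This is clear if $Z=\emptyset$, so assume otherwise. Let $N_\eps(S)$ be the complex of $\eps$--small tuples. Since the full simplex is acyclic,
\[
H^k(L(S))=\varinjlim_{\eps\to0}\widetilde H^{k-1}(N_\eps(S);A).
\]
Suppose $Z\subset\overline{\pi(S)}$. For each vertex $x$ of $N_\eps(K)$ choose $j(x)\in S$ with $d(\pi j(x),x)<2\eps$. Then $j$ maps $N_\eps(K)$ to $N_{3\eps}(S)$, and both $j\pi$ and $\pi j$ are contiguous to the inclusions $N_\eps\subset N_{3\eps}$. This proves the second assertion.

In particular the natural restriction $L(K)\to L(Z)$ is a quasi-isomorphism. For $S=Z$ the limit above is the reduced Alexander--Spanier cohomology of $Z$, which agrees with \v Cech cohomology \cite[Chapter 6]{Spa}.
\end{proof}

\subsection{Cohomology of group pairs}
A \emph{group pair} $(G,\cP)$ is a countable group with a countable indexed family of subgroups. Put $V=\bigsqcup_{P\in\cP}G/P$. If $\cP\ne\emptyset$, Bieri and Eckmann \cite{BE} define $H^k(G,\cP;M)=\Ext^{k-1}_{\Z G}(\Delta,M)$, where $\Delta$ is the kernel of the augmentation $\Z V\to\Z$. If $\cP=\emptyset$ we use $H^k(G;M)$.

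A \emph{marked set} is a nonempty free $G$--set $S$ with disjoint nonempty subsets $S_v$, $v\in V$, such that $gS_v=S_{gv}$. Put
\[
B(S)=C_*(S)\Big/\bigoplus_{v\in V}C_*(S_v).
\]
This is a complex of free $\Z G$--modules, quasi-isomorphic to the complex $\Z V\to\Z$ in degrees $1$ and $0$. Its only homology is $\Delta$ in degree $1$, or $\Z$ in degree $0$ if $\cP=\emptyset$. Hence $\Hom_G(B(S),M)$ computes $H^*(G,\cP;M)$. Our standard marked set, a variant of the one in \cite{MY}, is
\[
W=G\sqcup(G\times\cP),\qquad W_{gP}=gP\times\{P\}.
\]
We write $B=B(W)$ and $B_A=B\otimes A$.

For a commutative ring $A$, the condition $\cd_A(G,\cP)<\infty$ means that $H^k(G,\cP;-)$ vanishes on $AG$--modules for large $k$. Equivalently, $B_A$ is chain homotopy equivalent to a bounded complex of projective $AG$--modules.

We identify $B(S)^\vee=\Hom_G(B(S),AG)$ with the complex of $A$--valued functions on tuples which vanish on tuples contained in a single $S_v$ and have finite support on each $G$--orbit. The function $c$ corresponds to the homomorphism $\sigma\mapsto\sum_g c(g^{-1}\sigma)g$. The right action of $G$ becomes $(c\cdot g)(\sigma)=c(g\sigma)$.

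\subsection{The comparison map}\label{ss:kappa}
Let $G$ act on $(K,Z)$ by homeomorphisms.

\begin{definition}
An equivariant map $\pi\colon W\to K$ is \emph{admissible} if
\begin{enumerate}
\item each $\pi(W_v)$ is a single point $z_v\in Z$, and
\item for each tuple $\sigma$ in $W$ and each $\eps>0$, the tuple $g\sigma$ is $\eps$--small for all but finitely many $g\in G$.
\end{enumerate}
In this case $\pi^*$ maps $L(K)$ equivariantly into $B^\vee$. The \emph{comparison map} is the induced map $\kappa\colon\check H^{k-1}(Z;A)\to H^k(G,\cP;AG)$.
\end{definition}

\begin{remark}\label{rem:natural}
Two naturality properties follow from the definition. If $f\colon(K,Z)\to(K',Z')$ is continuous and equivariant, the comparison map for $f\pi$ is $\kappa\circ f^*$. If each member of a family $\cP'$ is contained in a chosen member of $\cP$, there is an evident map $W'\to W$. The resulting comparison map for $\cP'$ is $\kappa$ followed by the restriction $H^k(G,\cP;AG)\to H^k(G,\cP';AG)$.
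\end{remark}

Now let $A$ be a commutative ring and let $Q$ be a chain complex of left $AG$--modules. Define
\begin{equation}\label{eq:kappaQ}
\kappa_Q\colon L(K)\otimes_{AG}Q\to\Hom_G(B,Q),\qquad
\kappa_Q(c\otimes m)(\sigma)=\sum_{g\in G}c(g^{-1}\pi\sigma)\,gm .
\end{equation}
The terms $L^p(K)\otimes Q_q$ and $\Hom_G(B_p,Q_q)$ have degree $n=p-q$. We totalize with sums on the left and products on the right, and use the differential $\delta-(-1)^n\partial_Q$ on both sides. Then $\kappa_Q$ is a chain map, natural in $Q$. Both sides take homotopy equivalences in $Q$ to homotopy equivalences.

If $Q$ is a projective resolution of $M$, we set $\HH^k(Z;M)=H^k(L(K)\otimes_{AG}Q)$. By Lemma \ref{lem:AS} this does not depend on $K$. The map \eqref{eq:kappaQ} induces $\kappa_M\colon\HH^k(Z;M)\to H^k(G,\cP;M)$.

\subsection{Convergence groups}\label{ss:convergence}
Let $G$ act minimally on an infinite compact metrizable space $Z$. Then $Z$ is perfect. A sequence $(g_n)$ is \emph{collapsing}, with attractor $a$ and repeller $r$, if $g_n\to a$ locally uniformly on $Z\setminus\{r\}$. In that case $(g_n^{-1})$ is collapsing with the roles of $a$ and $r$ exchanged. The action is a \emph{convergence action} if every sequence of distinct elements has a collapsing subsequence. We assume this throughout the subsection.

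The following compactification is Gerasimov's attractor sum \cite{Ger12}. We include a short construction.

\begin{lemma}\label{lem:sum}
There is a compact metrizable $G$--space $\oG=G\sqcup Z$ in which $G$ is a dense set of isolated points and each collapsing sequence converges to its attractor. If $g_n\to a\in Z$ and $g_n^{-1}\to r$, then
\begin{equation}\label{eq:conv}
g_nx_n\to a\quad\text{whenever $x_n\to x\ne r$ in $\oG$.}
\end{equation}
An equivariant continuous map between two such spaces $Z$ extends continuously by the identity on $G$.
\end{lemma}
\begin{proof}
Choose a non-atomic probability measure $\mu$ on $Z$. Embed $G\sqcup Z$ in $\mathrm{Prob}(Z)\times(G\cup\{\infty\})$ by $g\mapsto(g\mu,g)$ and $z\mapsto(\mu_z,\infty)$, where $\mu_z$ is the Dirac mass. A collapsing sequence with attractor $a$ satisfies $g_n\mu\to\mu_a$, so the image is compact. Density of $G$ follows from minimality.

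If $g_n\to a$ and $g_n^{-1}\to r$, every collapsing subsequence has attractor $a$ and repeller $r$, so the whole sequence is collapsing. The measure attached to $x\ne r$ has no atom at $r$. Thus the measures attached to $x_n$ eventually give arbitrarily little mass to a sufficiently small closed neighborhood of $r$. Their images under $g_n$ therefore converge to $\mu_a$, which proves \eqref{eq:conv}.

An equivariant continuous map $f$ is onto by minimality. A collapsing sequence with attractor $a$ is then collapsing on the target, with attractor $f(a)$. This gives the last assertion.
\end{proof}

A point $x\in Z$ is \emph{conical} if there are $g_n\in G$ and $a\ne b$ with $g_nx\to b$ and $g_ny\to a$ for all $y\in Z\setminus\{x\}$. A subgroup $P$ is \emph{parabolic} if it has exactly one accumulation point $z_P$ in $\oG$. Such a point is called parabolic. Its stabilizer is a maximal parabolic subgroup, and it is not conical \cite[Theorem 3A]{Tuk}. It is \emph{bounded} if its stabilizer acts cocompactly on $Z\setminus\{z_P\}$. The action is \emph{geometrically finite} if every point is conical or bounded parabolic.

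\begin{lemma}\label{lem:nonconical}
Suppose that $x\in G$, or that $x\in Z$ is not conical. If $g_n\to a\in Z$, then $g_nx\to a$.
\end{lemma}
\begin{proof}
Consider a subsequence along which $g_n^{-1}\to r$ and $g_nx\to b$. If $b\ne a$, then \eqref{eq:conv} shows that $x=r$ and that $x$ is conical.
\end{proof}

If $\cP$ is a family of parabolic subgroups, define $\pi\colon W\to\oG$ by $\pi(g)=g$ and $\pi(g,P)=gz_P$. By Lemma \ref{lem:nonconical} this map is admissible. It defines the comparison maps in Theorem \ref{thm:converse}.

\subsection{Relative hyperbolicity and the Bowditch boundary}\label{ss:relhyp}
The pair $(G,\cP)$ is \emph{relatively hyperbolic} if $\cP$ is finite and $G$ acts properly by isometries on a proper geodesic hyperbolic space $X$, coboundedly on the complement of an equivariant family of disjoint horoballs $(H_v)_{v\in V}$. The \emph{Bowditch boundary} is $\partial(G,\cP)=\partial X$. See \cite{Bow12}, and \cite{Hru} for countable groups. After shrinking the horoballs we have the following properties, which are all that we use.
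\begin{enumerate}
\item[(H1)] The $H_v$ are uniformly quasiconvex, and each has exactly one limit point $z_v\in\partial X$.
\item[(H2)] $d_X(H_u,H_v)>2$ for $u\ne v$.
\item[(H3)] $X\setminus\bigcup H_v$ lies within bounded distance of an orbit $Go$.
\end{enumerate}
In the setting of \cite{MW}, where finite peripheral subgroups are allowed, one takes the cusped space of \cite{GM} and the parts of depth at least $2$ of its combinatorial horoballs.

Put $\oX=X\cup\partial X$. The comparison maps in Theorems \ref{thm:main} and \ref{thm:modules} come from the map $W\to\oX$ which sends $g$ to $go$ and $W_v$ to $z_v$. We check in Lemma \ref{lem:null} that it is admissible.

\begin{theorem}\label{thm:known}
Consider minimal convergence actions of $G$ on infinite metrizable compacta.
\begin{enumerate}
\item \cite{Bow98,Tuk,Yam}, \cite[Section 5]{Hru} Such an action is the action of a relatively hyperbolic pair $(G,\cP)$ on its Bowditch boundary if and only if it is geometrically finite and $\cP$ is a set of representatives for the conjugacy classes of maximal parabolic subgroups.
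\item \cite{MOY}, \cite{GP} Suppose the actions on $Z$ and $Z'$ are geometrically finite, and every subgroup parabolic on $Z$ is parabolic on $Z'$. Then there is an equivariant continuous map $Z\to Z'$.
\end{enumerate}
\end{theorem}

If $\partial X$ and all members of $\cP$ are infinite, then the action on $\partial X$ is a minimal convergence action. A sequence with $g_no\to a$ and $g_n^{-1}o\to r$ is collapsing with attractor $a$, so the orbit map extends continuously to $\oG\to\oX$. By naturality our two definitions of the comparison maps agree.

\section{A Rips complex for $(G,\cP)$}\label{sec:rips}

Fix a relatively hyperbolic pair $(G,\cP)$ and a space $X$ as in Section \ref{ss:relhyp}. Smallness refers to $(K,Z)=(\oX,\partial X)$, with any compatible metric $d$. The hyperbolic metric is $d_X$.

Choose points $x_i\in X$, $i\in I$, whose images form a maximal $1$--separated subset of $X/G$. Let $Y=G\times I$, and map $Y$ to $X$ by $(g,i)\mapsto gx_i$. The image is $1$--dense, and bounded sets have finite preimage. We measure distances in $Y$ through this map, which we omit from the notation. Let $Y_v$ be the set of points of $Y$ within distance $1$ of $H_v$. By (H2), this makes $Y$ a marked set.

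A nonempty set $T\subset Y$ is \emph{$C$--quasiconvex} if each geodesic between points of $T$ lies within $C$ of $T$. Fix $C$ so that $Y$ and all the $Y_v$ are $C$--quasiconvex.

\subsection{Rips complexes of quasiconvex sets}
Let $R_D(T)$ be the simplicial complex of finite subsets of $T$ of $d_X$--diameter at most $D$. The next lemma is Rips' argument; compare \cite[III.$\Gamma$.3.23]{BH}.

\begin{lemma}\label{lem:rips}
For each $C'$ there is a $D$ such that $R_D(T)$ is contractible for every $C'$--quasiconvex $T\subset Y$.
\end{lemma}
\begin{proof}
Choose $\lambda$ so that any four points of $X$ satisfy
\[
d_X(u,m)+d_X(y,t)\le\max\{d_X(u,y)+d_X(m,t),\ d_X(u,t)+d_X(m,y)\}+\lambda,
\]
and let $D=2\lambda+2C'+2$. Fix $t\in T$ and a finite set $T_0\subset T$. Let $y\in T_0$ be farthest from $t$. If $d_X(y,t)\le D/2$, then $T_0$ spans a simplex.

Otherwise take $m\in[y,t]$ at distance $D/2$ from $y$, and $y'\in T$ within $C'$ of $m$. If $u\in T_0$ and $d_X(u,y)\le D$, the inequality gives $d_X(u,m)\le D/2+\lambda$, so $d_X(u,y')\le D$. Hence replacing $y$ by $y'$ gives a map contiguous to the inclusion $R_D(T_0)\to R_D(T)$. Also $d_X(y',t)\le d_X(y,t)-1$. After finitely many such steps the image lies in a simplex.
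\end{proof}

Let $T$ be $Y$ or one of the $Y_v$. For a tuple $\sigma$ in $T$, let $T(\sigma)$ be the set of points of $T$ within $C$ of some geodesic joining two (possibly equal) entries of $\sigma$. The union of these geodesics is uniformly quasiconvex, and is at Hausdorff distance at most $C$ from $T(\sigma)$. So there is a $C'\ge C$ such that all the sets $T(\sigma)$ are $C'$--quasiconvex. Fix the corresponding $D$, and write $R(T)=R_D(T)$. We use ordered chains on this locally finite complex, and write $C_c^*$ for finitely supported cochains with values in $A$.

The following is a cochain version of the argument in \cite{BM}.

\begin{prop}\label{prop:restriction}
For $T=Y$ or $T=Y_v$, restriction is a chain homotopy equivalence $L(T)\to C_c^*(R(T))$.
\end{prop}
\begin{proof}
For each $\eps$, all but finitely many simplices of $R(T)$ are $\eps$--small, and no simplex is $\eps$--small for every $\eps$. Thus a cochain on $R(T)$ has finite support if and only if it vanishes on $\eps$--small simplices for some $\eps$.

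We claim that for each $\eps$ there is an $\eta$ such that, if $\sigma$ is $\eta$--small, then every tuple in $T(\sigma)$ is $\eps$--small. Indeed, suppose $x_n,x_n'\to z\in\partial X$ and $y_n$ lies within $C$ of $[x_n,x_n']$. The Gromov products satisfy $(x_n|y_n)_o\ge(x_n|x_n')_o-C$, so $y_n\to z$. The claim follows by compactness of $\partial X$.

Let $\iota\colon C_*(R(T))\to C_*(T)$ be the inclusion. By Lemma \ref{lem:rips}, $\sigma\mapsto R(T(\sigma))$ is an acyclic carrier. It carries a chain map $\rho\colon C_*(T)\to C_*(R(T))$, which we may choose with $\rho\iota=1$. The carrier $\sigma\mapsto C_*(T(\sigma))$ then carries a homotopy $h$ from $\iota\rho$ to $1$. By the claim, $\rho^*$ maps $C^*_c(R(T))$ into $L(T)$, and $h^*$ preserves $L(T)$. So $\rho^*$ is a homotopy inverse to restriction.
\end{proof}

\subsection{Discarding the horoballs}
Let $S$ be any of the marked sets $W$, $Y$ and $W\sqcup Y$, with its map to $\oX$.

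\begin{lemma}\label{lem:null}
Let $\eps>0$.
\begin{enumerate}
\item For all but finitely many $v$, every tuple in $S_v$ is $\eps$--small.
\item For each tuple $\sigma$ in $S$, all but finitely many translates $g\sigma$ are $\eps$--small.
\item The closure of the image of $S$ contains $\partial X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:null}
d(y_n,z_{v_n})\to0\quad\text{whenever the points $y_n\in Y_{v_n}$ are distinct.}
\end{equation}
Passing to subsequences, we may assume the $v_n$ are all equal or all distinct. The first case follows from (H1). In the second, $d_X(o,Y_{v_n})\to\infty$, since these sets are disjoint and bounded subsets of $Y$ are finite. By uniform quasiconvexity the Gromov products of pairs of points of $Y_{v_n}$ tend uniformly to infinity. So the $d$--diameter of $Y_{v_n}\cup\{z_{v_n}\}$ tends to zero.

Part (1) follows from \eqref{eq:null}. As $g$ leaves finite subsets of $G$, we have $d(go,\partial X)\to0$ and $d(go,gy)\to0$ for each $y\in Y$. For $y\in Y_v$, \eqref{eq:null} also gives $d(gy,gz_v)\to0$. This proves (2).

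Part (3) is clear for $Y$. A sequence in $Y$ converging to $z\in\partial X$ has a subsequence lying either outside $\bigcup Y_v$ or inside it. By (H3) in the first case and \eqref{eq:null} in the second, $z$ is in the closure of the image of $W$.
\end{proof}

Let $L_0(S)\subset L(S)$ consist of the cochains vanishing on every tuple contained in a single $S_v$. By Lemma \ref{lem:null}(2), $L_0(S)\subset B(S)^\vee$. Note that $L_0(W)=L(W)$.

\begin{lemma}\label{lem:horoballs}
Restriction gives an exact sequence
\begin{equation}\label{eq:ses}
0\to L_0(S)\to L(S)\to\bigoplus_{v\in V}L(S_v)\to0,
\end{equation}
and the inclusion $L_0(S)\to L(S)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Restriction lands in the direct sum by Lemma \ref{lem:null}(1). It is onto because cochains can be extended by zero. The closure of the image of $S_v$ meets $\partial X$ exactly in $z_v$. By compactness, $L(S_v)$ is unchanged if smallness is defined using $\{z_v\}$ in place of $\partial X$. By Lemma \ref{lem:AS} it computes the reduced cohomology of a point, so it is acyclic.
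\end{proof}

Put $F=C_*(R(Y))/\bigoplus_vC_*(R(Y_v))$.

\begin{lemma}\label{lem:finite}
The complex $F$ is free of finite rank over $\Z G$ in each degree, and the maps
\[
F\to B(Y)\to B(W\sqcup Y)\leftarrow B
\]
are chain homotopy equivalences over $\Z G$. If $A$ is as in Theorem \ref{thm:modules}, then $B_A$ is homotopy equivalent to a bounded complex of finitely generated projective $AG$--modules. In particular $\cd_\Q(G,\cP)<\infty$.
\end{lemma}
\begin{proof}
Consider a simplex of $R(Y)$ which is in no $R(Y_v)$. Either it has a vertex outside $\bigcup Y_v$, or it has vertices in $Y_u$ and $Y_v$ with $u\ne v$. In the second case a path of length at most $D+2$ through these vertices joins $H_u$ to $H_v$, and by (H2) it leaves the union of the horoballs. In both cases (H3) places the simplex within a uniform distance of $Go$. So there are finitely many orbits of such simplices. As $G$ acts freely on tuples, the first assertion follows.

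The displayed maps are quasi-isomorphisms, since $R(Y)$, the $R(Y_v)$ and all nonempty full simplices are contractible. The complexes are free and nonnegatively graded, so the maps are homotopy equivalences.

The oriented chain complex of $(R(Y),\bigsqcup R(Y_v))$ over $A$ is bounded. Each term is a finite sum of modules induced from rank one modules over finite subgroups, and so is projective under the hypothesis on $A$. The natural quasi-isomorphism from $F\otimes A$ to this complex is therefore a homotopy equivalence.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:modules}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:AS} and \ref{lem:null}(3), it is enough to show that the inclusion of $L(W)=L_0(W)$ in $B^\vee$ is a quasi-isomorphism. Put $F^\vee=\Hom_G(F,AG)$. Inclusions and restrictions give a commutative diagram
\[
\begin{tikzcd}
L_0(W)\arrow{d}&L_0(W\sqcup Y)\arrow{l}\arrow{r}\arrow{d}&L_0(Y)\arrow{d}\arrow{dr}&\\
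B^\vee&B(W\sqcup Y)^\vee\arrow{l}\arrow{r}&B(Y)^\vee\arrow{r}&F^\vee .
\end{tikzcd}
\]
The top arrows are quasi-isomorphisms by Lemmas \ref{lem:AS}, \ref{lem:null}(3) and \ref{lem:horoballs}. The bottom arrows are quasi-isomorphisms by Lemma \ref{lem:finite}.

Since $F$ has finite rank in each degree, $F^\vee$ consists of the finitely supported cochains on $R(Y)$ vanishing on every $R(Y_v)$. So there is an exact sequence
\[
0\to F^\vee\to C_c^*(R(Y))\to\bigoplus_vC_c^*(R(Y_v))\to0.
\]
The sequence \eqref{eq:ses} for $S=Y$ maps to this one by restriction. By Proposition \ref{prop:restriction} and the five lemma, the diagonal arrow is a quasi-isomorphism. Hence so are all the vertical arrows.

Finally, $\kappa$ is induced by pullback along an equivariant map. It therefore commutes with $G$ and with all endomorphisms of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modules}]
By Lemma \ref{lem:finite} there is a homotopy equivalence $E\to B_A$, where $E$ is a bounded complex of finitely generated projectives. Put $E^\vee=\Hom_{AG}(E,AG)$. Theorem \ref{thm:main} gives a quasi-isomorphism $L(\oX)\to E^\vee$. It remains one after tensoring with a projective resolution $Q$ of $M$. The resulting map is the composite
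\[
L(\oX)\otimes_{AG}Q\xrightarrow{\ \kappa_Q\ }\Hom_G(B,Q)\xrightarrow{\ \simeq\ }\Hom_{AG}(E,Q)=E^\vee\otimes_{AG}Q .
\]
So $\kappa_Q$ is a quasi-isomorphism. The spectral sequence is that of the double complex $E^\vee\otimes_{AG}Q$, and it converges because $E^\vee$ is bounded.
\end{proof}

\section{Recognizing the Bowditch boundary}\label{sec:converse}

Let $G$, $Z$ and $\cP$ be as in Theorem \ref{thm:converse}, and let $\pi\colon W\to\oG$ be as in Section \ref{ss:convergence}. Fix a metric $d$ on $\oG$ and a nonzero countable commutative ring $A$, and write $L=L(\oG)$.

\subsection{Lifting the identity}
The degree zero cohomology of $\Hom_G(B,B_A)$ is the group of homotopy classes of $AG$--chain maps $B_A\to B_A$. The cohomological hypotheses are used only to lift one such class, in the spirit of Strebel's finiteness criterion \cite{Str}.

\begin{lemma}\label{lem:lift}
Suppose that condition \textup{(2)} or \textup{(3)} of Theorem \ref{thm:converse} holds with $A$ in place of $\Q$. Then there is a cycle $\xi\in L\otimes_{AG}B_A$ of degree zero such that $\phi=\kappa_{B_A}(\xi)$ is chain homotopic to the identity of $B_A$.
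\end{lemma}
\begin{proof}
It suffices to show that $\kappa_{B_A}$ is a quasi-isomorphism. The complex $B_A$ has homology in a single degree, so up to a shift it is homotopy equivalent to a projective resolution of a module. This settles the case of condition (3).

Assume (2). The \v Cech cohomology of a metrizable compactum with countable coefficients is countable. Hence every $H^k(G,\cP;AG)$ is countable. By Lemma \ref{lem:sums}, $\kappa_Q$ is a quasi-isomorphism when $Q$ is a free module placed in a single degree. Passing to direct summands, the same holds for a projective module. By induction on length and the five lemma, it holds for bounded complexes of projectives. Since $\cd_A(G,\cP)<\infty$, the complex $B_A$ is homotopy equivalent to one of these.
\end{proof}

Fix such a $\xi$, and an equivariant homotopy $h$ with $\phi-1=\partial h+h\partial$. Let $\xi_k$ be the component of $\xi$ in $L^k\otimes_{AG}(B_A)_k$. We have
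\begin{equation}\label{eq:cycle}
\xi_1=\sum_{i=1}^Nc_i\otimes\tau_i,\qquad(\delta\otimes1)\xi_1=(1\otimes\partial)\xi_2,
\end{equation}
for some $c_i\in L^1$ and $\tau_i\in W^2$. Choose $\eps>0$ so that every $c_i$ vanishes on $\eps$--small pairs. Let $\Sigma\subset\oG$ be the finite set of entries of the pairs $\pi\tau_i$.

\subsection{A chain between two points of $Z$}
For $a,b\in Z$, we think of $\sum_{i,g}c_i(g^{-1}a,g^{-1}b)\,g\tau_i$ as an infinite $1$--chain from $a$ to $b$. The next proposition makes this precise. For a function $f\colon\oG\to A$, recall that $\delta f(x,y)=f(y)-f(x)$.

\begin{prop}\label{prop:flux}
Let $a,b\in Z$, and let $f\colon\oG\to A$ be any function which is constant near $a$ and constant near $b$. Then
\begin{equation}\label{eq:flux}
\sum_{i=1}^N\sum_{g\in G}c_i(g^{-1}a,g^{-1}b)\,\delta f(g\pi\tau_i)=f(b)-f(a),
\end{equation}
and only finitely many terms are nonzero.
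\end{prop}
\begin{proof}
Let $\Omega\subset\oG$ be the set of points near which $f$ is constant. It contains $a$, $b$ and $G$. We begin with an observation. Let $\tau\in W^2$, and let $g_n$ be distinct elements with $\delta f(g_n\pi\tau)\ne0$. After passing to a subsequence, $g_n\to z$ and $g_n^{-1}\to r$ for some $z,r\in Z$. Both entries of $g_n\pi\tau$ converge to $z$ by Lemma \ref{lem:nonconical}, so $z\notin\Omega$. By \eqref{eq:conv},
\begin{equation}\label{eq:observation}
g_n^{-1}x_n\to r\quad\text{whenever $x_n$ converges to a point of $\Omega$.}
\end{equation}

For $c\in L^k$, $\tau\in W^2$ and $\sigma\in\Omega^{k+1}$, define
\[
\Psi(c\otimes\tau)(\sigma)=\sum_{g\in G}c(g^{-1}\sigma)\,\delta f(g\pi\tau).
\]
This sum is finite. Otherwise \eqref{eq:observation} would give nonzero terms for which $g^{-1}\sigma$ is arbitrarily small. It vanishes if $\tau$ lies in some $W_v$, and it takes the same value on $(c\cdot g)\otimes\tau$ as on $c\otimes g\tau$. So $\Psi$ is a well-defined map from $L^k\otimes_{AG}(B_A)_1$ to the $k$--cochains of the full simplex on $\Omega$. It commutes with $\delta$. It vanishes on the image of $1\otimes\partial$, since $\delta\delta f=0$. By \eqref{eq:cycle}, $\Phi=\Psi(\xi_1)$ is a cocycle. The left side of \eqref{eq:flux} is $\Phi(a,b)$.

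Choose $x_n,y_n\in G$ with $x_n\to a$ and $y_n\to b$. The cocycle identity gives
\begin{equation}\label{eq:three}
\Phi(a,b)=\Phi(a,x_n)+\Phi(x_n,y_n)+\Phi(y_n,b).
\end{equation}
We claim that $\Phi(a,x_n)=0$ for large $n$. If not, then along a subsequence there are a fixed $i$ and elements $g_n$ with
\[
c_i(g_n^{-1}a,g_n^{-1}x_n)\ne0\quad\text{and}\quad\delta f(g_n\pi\tau_i)\ne0 .
\]
We may assume that the $g_n$ are all equal or all distinct. In the first case by continuity, and in the second by \eqref{eq:observation}, $g_n^{-1}a$ and $g_n^{-1}x_n$ converge along a subsequence to the same point of $Z$. This contradicts $c_i\in L^1$. In the same way $\Phi(y_n,b)=0$ for large $n$.

For the middle term, regard $x_n,y_n$ as points of $W$. The cochain $\beta=\pi^*\delta f$ is a linear functional on $(B_A)_1$ which vanishes on boundaries. Let $e\in G\subset W$ be the identity element. By \eqref{eq:kappaQ} and the homotopy formula,
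\[
\Phi(x_n,y_n)=\beta\bigl(\phi(x_n,y_n)\bigr)=f(y_n)-f(x_n)+\beta\bigl(y_n h(e)\bigr)-\beta\bigl(x_n h(e)\bigr).
\]
The chain $h(e)$ is finite. By Lemma \ref{lem:nonconical}, the images of all vertices of $x_nh(e)$ converge to $a$, and those of $y_nh(e)$ converge to $b$. So the last two terms vanish for large $n$, and \eqref{eq:three} gives $\Phi(a,b)=f(b)-f(a)$.
\end{proof}

We can now separate a non-conical point from every other point in a uniform way. This is a form of the expansivity studied by Gerasimov \cite{Ger09}.

\begin{lemma}\label{lem:separate}
Let $a\in Z$ be non-conical and let $b\in Z\setminus\{a\}$. Then there is a $g\in G$ with $g^{-1}a\in\Sigma$ and $d(g^{-1}a,g^{-1}b)\ge\eps$.
\end{lemma}
\begin{proof}
Let $\Gamma=\{g\in G: d(g^{-1}a,g^{-1}b)\ge\eps\}$. This set does not accumulate at $a$. Indeed, if $g_n\to a$ and $g_n^{-1}\to r$, then $g_n^{-1}b\to r$ by \eqref{eq:conv} and $g_n^{-1}a\to r$ by Lemma \ref{lem:nonconical}.

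The set $\Sigma$ is finite and consists of elements of $G$ and non-conical points. By Lemma \ref{lem:nonconical}, every accumulation point of $\Gamma\Sigma$ is an accumulation point of $\Gamma$. So $a$ has a closed neighborhood $U\subset\oG$ with $b\notin U$ and $U\cap\Gamma\Sigma\subset\{a\}$.

Apply Proposition \ref{prop:flux} to the indicator function of $U$. The right side of \eqref{eq:flux} is $-1\ne0$, so some term on the left is nonzero. For that term, $g\in\Gamma$ and an entry of $g\pi\tau_i$ lies in $U$. This entry must be $a$, so $g^{-1}a\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}
Condition (1) implies (2) by Theorem \ref{thm:main} and Lemma \ref{lem:finite}, and it implies (3) by Theorem \ref{thm:modules}. Suppose that (2) or (3) holds over $A$, and keep the notation above.

The map $v\mapsto z_v$ is injective. To see this, suppose $u\ne v$ and $z_u=z_v$. Choose $w\in W_u$ and $w'\in W_v$. The pair $(w,w')$ is a cycle of $B_A$ representing the nonzero class $v-u\in\Delta\otimes A$. Every translate of $\pi(w,w')$ lies on the diagonal of $Z$, so $\phi(w,w')=0$. This is impossible, as $\phi$ is homotopic to the identity.

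Each $z_v$ is parabolic and hence non-conical. Conversely, by Lemma \ref{lem:separate} every non-conical point is a translate of a point of $\Sigma\cap Z$, and so is some $z_v$. Thus $v\mapsto z_v$ is an equivariant bijection from $V$ onto the set of non-conical points, all of which are parabolic. It follows that $\cP$ is a set of representatives for the conjugacy classes of maximal parabolic subgroups. It is finite because $\Sigma$ is.

It remains to show that each parabolic point $a$ is bounded. For each $x\in\Sigma\cap Ga$ choose $g_x$ with $g_xx=a$, and put
\[
K_a=\bigcup_{x\in\Sigma\cap Ga}g_x\{z\in Z: d(x,z)\ge\eps\}.
\]
This is a compact subset of $Z\setminus\{a\}$. Given $b\ne a$, take $g$ from Lemma \ref{lem:separate} and put $x=g^{-1}a$. Then $g_xg^{-1}$ fixes $a$ and moves $b$ into $K_a$. So the action is geometrically finite, and (1) follows from Theorem \ref{thm:known}(1).
\end{proof}

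\begin{proof}[Proof of Corollary \ref{cor:qc}]
The action of $H$ on $\Lambda$ is a minimal convergence action, and $\cP_H$ represents its maximal parabolic subgroups. Relative quasiconvexity of $H$ means that this action is geometrically finite \cite{Dah,Hru}. By Theorems \ref{thm:converse} and \ref{thm:known}(1), we need only check that $\cd_\Q(H,\cP_H)<\infty$.

By Lemma \ref{lem:finite}, the complex $\Q V\to\Q$ has finite projective dimension over $\Q G$, and hence over $\Q H$. The corresponding complex for $(H,\cP_H)$ is a subcomplex. The quotient is the permutation module on the points of $V$ with finite $H$--stabilizer, which is projective. So the subcomplex also has finite projective dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
The target $Z$ is compact and metrizable, and the action on it is minimal. Collapsing sequences on $\partial(G,\cP)$ are collapsing on $Z$. So the action on $Z$ is a convergence action in which the members of $\cP$ are parabolic. By Lemma \ref{lem:sum} and Remark \ref{rem:natural}, its comparison map is $\kappa\circ f^*$. This is an isomorphism over $\Q$ by Theorem \ref{thm:main}, and $\cd_\Q(G,\cP)<\infty$ by Lemma \ref{lem:finite}.

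Theorems \ref{thm:converse} and \ref{thm:known} now give an equivariant continuous map $f'\colon Z\to\partial(G,\cP)$. The composite $f'f$ extends continuously by the identity on the dense set $G\subset\oG$, so it is the identity. Thus $f$ is injective, and hence a homeomorphism.
\end{proof}

\section{Sharpness of the converse}\label{sec:examples}

\begin{example}\label{ex:degrees}
Let $G$ be hyperbolic relative to an infinite proper subgroup $H$, and take $Z=\partial(G,\{H\})$ and $\cP=\emptyset$. Condition (1) of Theorem \ref{thm:converse} fails. By Theorem \ref{thm:main} and Remark \ref{rem:natural}, $\kappa$ is identified with the middle map in the exact sequence
\[
H^{k-1}(H;\Q G)\to H^k(G,\{H\};\Q G)\to H^k(G;\Q G)\to H^k(H;\Q G).
\]
If $G=\Z^m*\Z$ and $H=\Z^m$ with $m\ge1$, the last map is always onto, and its target is nonzero only for $k=m$. So $\kappa$ is injective in all degrees and bijective in all degrees but $m$. If $G$ is a closed hyperbolic surface group and $H$ is maximal cyclic, the last map is always zero, so $\kappa$ is surjective in all degrees. In both cases $\cd_\Q G<\infty$.
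\end{example}

\begin{prop}\label{prop:example}
There is a minimal convergence action of a torsion-free countable group $G$ on an infinite metrizable compactum $Z$ with the following properties.
\begin{enumerate}
\item The maximal parabolic subgroups are the conjugates of a single subgroup $P$.
\item $\kappa\colon\check H^{k-1}(Z;A)\to H^k(G,\{P\};AG)$ is an isomorphism for all $k$ and all $A$.
\item The action is not geometrically finite.
\end{enumerate}
\end{prop}
\begin{proof}
For each $n\ge2$ choose a compact connected orientable $n$--manifold $M_n$ with nonempty boundary, whose interior is complete hyperbolic of finite volume. Choose a point on each boundary component of each $M_n$, and identify all these points. The result is an aspherical CW complex $M$. Let $G_n$ and $P_n$ be the fundamental groups of the images of $M_n$ and $\partial M_n$. Put
\[
G=\pi_1M=G_2*G_3*\cdots,\qquad P=P_2*P_3*\cdots,
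\]
\[
Q_m=P_2*\dots*P_m*G_{m+1}*G_{m+2}*\cdots .
\]
Let $N\subset M$ be the image of $\bigsqcup\partial M_n$, and let $N_m$ be the union of $N$ with the images of the $M_n$ for $n>m$. These subcomplexes are aspherical and $\pi_1$--injective, with groups $P$ and $Q_m$.

The group $G$ is obtained from $Q_m$ by attaching $\pi_1M_2,\dots,\pi_1M_m$ along their cusp subgroups, through finitely many amalgams and HNN extensions. Each step identifies a finitely generated peripheral subgroup with a subgroup of another peripheral subgroup. By Osin's form \cite{Osi} of Dahmani's combination theorem \cite{Dah}, such a step gives a group hyperbolic relative to the remaining peripheral subgroups. So $(G,\{Q_m\})$ is relatively hyperbolic.

Let $Z_m=\partial(G,\{Q_m\})$. Theorem \ref{thm:known}(2) gives equivariant maps $Z_{m+1}\to Z_m$, and we set $Z=\varprojlim Z_m$. The action on $Z$ is minimal. By a diagonal argument, each sequence of distinct elements has a subsequence which is collapsing on every $Z_m$. The attractors and repellers are compatible, so the subsequence is collapsing on $Z$. Thus we have a convergence action. A subgroup is parabolic on $Z$ if and only if it is parabolic on every $Z_m$. In particular $P$ is parabolic.

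The retraction $G\to G_2*\dots*G_m$ carries $Q_m$ into $P$, and it fixes any given element when $m$ is large. Hence $\bigcap Q_m=P$, so $P$ is the full stabilizer of $z_P$. For the same reason, an element conjugate into every $Q_m$ is conjugate into $P$. A parabolic subgroup has the same accumulation point as any of its infinite cyclic subgroups, so this point is a translate of $z_P$. This proves (1).

By \cite[Theorem 1.3]{BE}, the restriction $H^k(G,\{Q_m\};AG)\to H^k(G,\{P\};AG)$ is the map $H^k(M,N_m;AG)\to H^k(M,N;AG)$. By excision it is the inclusion
\[
\prod_{2\le n\le m}H^k(M_n,\partial M_n;AG)\longrightarrow\prod_{n\ge2}H^k(M_n,\partial M_n;AG).
\]
By Poincar\'e--Lefschetz duality the $n$th factor is $H_{n-k}(\pi_1M_n;AG)$, which vanishes unless $n=k$. So the inclusion is an isomorphism for $m\ge k$. Continuity of \v Cech cohomology, Theorem \ref{thm:main} and Remark \ref{rem:natural} express $\kappa$ as the composite of isomorphisms
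\[
\check H^{k-1}(Z;A)=\varinjlim\check H^{k-1}(Z_m;A)\to\varinjlim H^k(G,\{Q_m\};AG)\to H^k(G,\{P\};AG).
\]
This proves (2). The same computation shows that $H^k(G,\{P\};\Q G)\ne0$ for all $k\ge2$. By Lemma \ref{lem:finite} the pair $(G,\{P\})$ is not relatively hyperbolic, and (3) follows from Theorem \ref{thm:known}(1).
\end{proof}

\appendix
\section{Countable cohomology and direct sums}

The following lemma allows Theorem \ref{thm:converse} to avoid any hypothesis of finite generation. The argument about $\varprojlim^1$ is due to Gray \cite{Gra}.

\begin{lemma}\label{lem:sums}
Let $(G,\cP)$ be a group pair and let $A$ be countable. Suppose that $H^k(G,\cP;AG)$ is countable for all $k$. Then for every set $J$ and every $k$, the natural map
\[
\bigoplus_JH^k(G,\cP;AG)\to H^k\Bigl(G,\cP;\bigoplus_JAG\Bigr)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
Write $B$ as the increasing union of a sequence of subcomplexes $B^{(i)}$, each spanned by finitely many orbits of tuples. Put $T_i^k(M)=H^k(\Hom_G(B^{(i)},M))$. These functors commute with direct sums, and there are natural Milnor exact sequences
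\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1\,T_i^{k-1}(M)\to H^k(G,\cP;M)\to\varprojlim T_i^k(M)\to0 .
\end{equation}
Fix $k$ and write $T_i=T_i^k(AG)$. Each $T_i$ is countable. By \eqref{eq:milnor}, so are $T=\varprojlim T_i$ and $\varprojlim^1T_i$.

We use twice the fact that a tower of surjections with countable limit is eventually constant. Fix $i$, and let $I_j$ be the image of $T_j\to T_i$ for $j\ge i$. The group $\varprojlim^1I_j$ is a quotient of $\varprojlim^1T_j$, so it is countable. The exact sequence
\[
T_i\to\varprojlim_jT_i/I_j\to{\varprojlim}^1I_j
\]
shows that its middle term is countable. Hence the $I_j$ stabilize. The stable images form a tower of surjections with limit $T$, and this tower is also eventually constant. So the map from the constant tower $T$ to $(T_i)$ is a pro-isomorphism.

It remains a pro-isomorphism after applying $\bigoplus_J$. Thus the tower $T_i^k(\bigoplus_JAG)$ has limit $\bigoplus_JT$ and vanishing $\varprojlim^1$. This holds for every $k$, and the lemma follows from \eqref{eq:milnor}.
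\end{proof}

\end{document}
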